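# A Short Proof of the Low-Dimensional Estimation Bound for Adaptive Linear Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $k$ of the $d$ covariates in a linear model are collected adaptively and the rest are i.i.d. Lin, Ying, Ghosh, Khamaru and Zhang showed that least squares estimates the $k$ adaptive coefficients with scaled squared error of order $k\log(n/\delta)$. We give a short proof. The normal equations bound the error by two projections of the noise and the angle between two column spaces. One self-normalized inequality and a textbook covariance bound control all three quantities. An unknown covariate mean needs no second analysis, because centering amounts to adding a constant adaptive covariate. The proof also gives a stronger norm and a bound for smaller samples. The published statements need two corrections for nearly degenerate designs, and we show by examples that neither can be omitted.

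## 1 Introduction

Adaptive data collection can make one regression coefficient as hard to estimate as all $d$ together: its scaled mean squared error can be of order $d\log n$ for every estimator [6]. The main result of Lin et al. [8] is that this price depends only on the number $k$ of adaptive covariates. They prove it for ordinary least squares (OLS) when the other covariates have mean zero, and for OLS on centered data in general.

Their proof inverts the Gram matrix in blocks and compares the resulting quadratic form with an ideal one. For centered data the comparison is repeated, with further perturbation bounds for inverse Gram matrices and projections. This leads us to ask:

> *Can both cases be read directly from the normal equations, with no perturbation analysis?*

### 1.1 Two normal equations

Let $A$ and $Z$ be the adaptive and i.i.d. blocks of the design, and let $u$ and $h$ be the OLS errors in the two blocks of coefficients. Write $\varepsilon$ for the noise and $P_M$ for the projection onto the column space of $M$. The normal equations are

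$$Au=P_A(\varepsilon-Zh),\qquad Zh=P_Z(\varepsilon-Au).$$

Put $\rho=\|P_AP_Z\|$. Taking norms and substituting the second equation into the first gives

$$(1-\rho^2)\,\|Au\|\le\|P_A\varepsilon\|+\rho\,\|P_Z\varepsilon\|. \tag{1}$$

Up to logarithms, $\|P_A\varepsilon\|$ is at most of order $\sqrt k$, $\|P_Z\varepsilon\|$ of order $\sqrt d$, and $\rho$ of order $\sqrt{d/n}$. The last term of (1) is therefore harmless when $n\ge d^2$.

### 1.2 Contributions

We prove the zero-mean bound (Theorem 3.1) by inserting these three estimates into (1). The bound for centered OLS (Theorem 3.2) is the same theorem applied to a model with an intercept. Both control the full error $\|Au\|^2$ or its centered version, so the single coordinate bound (Corollary 3.3) takes one line.

The argument replaces both quadratic form comparisons of [8] and all its perturbation estimates for centering. We use no lemma of [8]. The only results quoted without proof are the size of a net of the sphere and the concentration of an i.i.d. sample covariance matrix.

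Our statements differ from the printed ones in two places. The determinant in the bound is that of twice the Gram matrix, and for centered OLS the eigenvalue lower bound is imposed on the centered Gram matrix. Proposition 3.4 shows that the printed versions are false without these changes.

## 2 Problem set up

We observe

$$y_i=a_i^\top\theta^*_{\rm ad}+z_i^\top\theta^*_{\rm nad}+\varepsilon_i,\qquad i=1,\dots,n,$$

where $a_i\in\mathbb R^k$, $z_i\in\mathbb R^p$, $k\ge1$ and $p=d-k$. Let $x_i=(a_i,z_i)$ and $\mathcal F_i=\sigma(x_1,y_1,\dots,x_i,y_i)$. The matrices $A$, $Z$ and $X=[A,Z]$ have rows $a_i^\top$, $z_i^\top$ and $x_i^\top$.

**Definition 2.1** ($(k,d)$-adaptivity [8]). The data are *$(k,d)$-adaptive* if the $z_i$ have a common distribution and each $z_i$ is independent of $(a_i,\mathcal F_{i-1})$. The vector $a_i$ may depend on the past in any way.

### 2.1 Statistical limits

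The *scaled error* of an estimator $\hat\theta_{\rm ad}$ is $\|(I-P_Z)A(\hat\theta_{\rm ad}-\theta^*_{\rm ad})\|^2$. For OLS with a fixed full-rank design and standard Gaussian noise, it has the $\chi^2_k$ distribution.

Theorem 3.1 of [8] assumes mean-zero $z_i$, Assumption A below, and

$$n\ge Cd^2\log^2(n/\delta). \tag{2}$$

It asserts that, with probability at least $1-\delta$, the scaled error of OLS is at most

$$C'\log\frac{n\det(A^\top A)}{\delta}\ \le\ C''k\log\frac n\delta. \tag{3}$$

Theorem 3.2 of [8] asserts the same for centered OLS and an arbitrary mean, with $A$ and $Z$ centered in both the scaled error and the bound.

### 2.2 Related work

**Adaptive linear models.** The study of OLS with adaptive regressors goes back at least to Lai and Wei [7]. The closest work to ours is [8], which contains the only earlier proof of the result that we know. Two of its ideas are retained here. One is to show that the column spaces of $A$ and $Z$ are nearly orthogonal by treating $Z$ as noise (its Lemma A.3). The other is to adjoin a constant column to $A$ (its Lemma A.1(b)). There the constant column serves one concentration step, whereas we apply it to the whole regression. Simchowitz and Foster [10, Appendix E] also bound martingale least squares errors through the cross term between two blocks.

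**Self-normalized martingales.** Lemma A.2 is the method-of-mixtures inequality of [4, 1], and we reproduce its standard proof. Combining it with a net to bound an operator norm is familiar from system identification [9]. Chen et al. [3] showed that an unregularized self-normalized sum can be of order $n$ already in dimension two. Proposition 3.4(b) is an instance of their phenomenon, arranged to satisfy Assumption A.

**Additive models.** The equations behind (1) are the classical backfitting equations [2], and $\rho$ is the cosine of the minimal angle between the two spaces. Wahl [12] uses this angle to study regression with a nuisance component. The equivalence of centering and fitting an intercept is also classical [5]. Our contribution is to show that these facts suffice for the adaptive problem.

### 2.3 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms and $\mathbf 1$ for the all-ones vector. The centered version of a matrix or vector $M$ is $\widetilde M=(I-P_{\mathbf 1})M$. Constants $C,C',C'',C_0$ depend only on the parameters $U,\nu,v,\sigma_{\min},\sigma_{\max}$ below, and $C$ may change from line to line.

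## 3 Main results

### 3.1 Low-dimensional estimation

We work with $(k,d)$-adaptive data under the conditions of [8]. Let $\mu$ and $\Sigma$ be the mean and covariance of $z_i$.

**Assumption A**

- **(A1)** $I\preceq A^\top A\preceq nUI$.
- **(A2)** $\mathbb E\,e^{w^\top(z_i-\mu)}\le e^{\nu^2\|w\|^2/2}$ for all $w\in\mathbb R^p$.
- **(A3)** $\sigma_{\min}I\preceq\Sigma\preceq\sigma_{\max}I$, with $\sigma_{\min}>0$.
- **(A4)** $\mathbb E[e^{t\varepsilon_i}\mid x_i,\mathcal F_{i-1}]\le e^{t^2v^2/2}$ for all $t\in\mathbb R$.

In (A4) we condition on all of $x_i$, as do the wording of that assumption in [8] and the proofs there. Constant conditional variance is not needed. The conditions on Gram matrices may hold almost surely or be regarded as an event. In the latter case, our proofs bound by $\delta$ the probability that they hold and the conclusion fails.

Fix $\delta\in(0,1/2)$. In place of (2) we assume only

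$$n\ge C_0\{d+k\log(n/\delta)\}, \tag{4}$$

with $C_0$ sufficiently large. Condition (2), with a large enough constant, implies both (4) and $p^2\le n$.

#### 3.1.1 Zero-mean non-adaptive component

**Theorem 3.1.** *Assume (A1)–(A4), (4) and $\mu=0$. With probability at least $1-\delta$, the OLS estimator $\hat\theta$ is unique and*

$$\|A(\hat\theta_{\rm ad}-\theta^*_{\rm ad})\|^2\le C\Big\{\log\frac{\det(2A^\top A)}{\delta}+\frac{p^2}{n}\Big\}.$$

*If $p^2\le n$, and in particular under (2), the right side is at most*

$$C'\log\frac{\det(2A^\top A)}{\delta}\ \le\ C''k\log\frac n\delta .$$

The proof is in Appendix A.2. Since $I-P_Z$ is a contraction, the same bounds hold for the scaled error.

#### 3.1.2 Nonzero-mean non-adaptive component

The centered OLS estimator $\tilde\theta$ minimizes $\|\widetilde y-\widetilde X\theta\|$. It is the slope of a regression with an intercept, and that slope does not change when $\mu$ is subtracted from every $z_i$. The intercept itself is a legitimate adaptive covariate. Thus Theorem 3.1 applies with $k+1$ in place of $k$.

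**Theorem 3.2.** *Assume (A1)–(A4), (4) and $\widetilde A^\top\widetilde A\succeq I$, with $\mu$ arbitrary. With probability at least $1-\delta$, the estimator $\tilde\theta$ is unique and*

$$\|\widetilde A(\tilde\theta_{\rm ad}-\theta^*_{\rm ad})\|^2\le C\Big\{\log\frac{n\det(2\widetilde A^\top\widetilde A)}{\delta}+\frac{p^2}{n}\Big\}.$$

*If $p^2\le n$, and in particular under (2), the right side is at most*

$$C'\log\frac{n\det(2\widetilde A^\top\widetilde A)}{\delta}\ \le\ C''k\log\frac n\delta .$$

The proof is in Appendix A.3. Again the bounds hold for the scaled error, which is now $\|(I-P_{\widetilde Z})\widetilde A(\tilde\theta_{\rm ad}-\theta^*_{\rm ad})\|^2$. For a single binary treatment, $\widetilde A^\top\widetilde A\succeq I$ holds as soon as each arm has been used twice.

### 3.2 Single coordinate estimation

Let $\widetilde{\mathrm x}_\ell$ be column $\ell$ of $\widetilde X$, and let $\widetilde X_{-\ell}$ consist of the other columns.

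**Corollary 3.3.** *On the event of Theorem 3.2, its bounds hold simultaneously for all $\ell\le k$ for the quantity*

$$(\tilde\theta_\ell-\theta^*_\ell)^2\ \widetilde{\mathrm x}_\ell^\top(I-P_{\widetilde X_{-\ell}})\widetilde{\mathrm x}_\ell .$$

Indeed, this quantity equals $\|(I-P_{\widetilde X_{-\ell}})\widetilde A(\tilde\theta_{\rm ad}-\theta^*_{\rm ad})\|^2$, and a projection is a contraction.

### 3.3 Comparison with the published statements

For OLS, Theorem 3.1 gives the bound $C''k\log(n/\delta)$ in (3) under exactly the hypotheses of [8]. It gives the printed determinant bound whenever $A^\top A\succeq2I$, since then $\det(2A^\top A)\le\det(A^\top A)^2$. Theorem 3.2 gives the corresponding centered bounds when $\widetilde A^\top\widetilde A\succeq I$ and $\widetilde A^\top\widetilde A\succeq2I$, respectively. The cases left out contain counterexamples.

**Proposition 3.4.** *There are models satisfying (A1)–(A4), with fixed values of the parameters, that have the following properties.*

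*(a) For each $k\ge2$, with $d=k+1$, $n=k^3$ and $\mu=0$, we have $A^\top A=\widetilde A^\top\widetilde A=I$, and the scaled errors of both estimators have the $\chi^2_k$ distribution.*

*(b) For each $n\ge4$, with $k=2$ and $d=3$, the scaled error of centered OLS is at least $n/2$ with probability at least $1-8/n$.*

The proof is in Appendix A.5, and the theorems do not depend on it. With $\delta=1/4$, both families eventually satisfy (2). In (a), the first bound in (3) would be $O(\log k)$. In (b), both bounds would be $O(\log n)$.

Both discrepancies come from Lemma A.1 of [8]. Its first part replaces a regularized determinant by an unregularized one. Its second part applies the first to $[A,\mathbf 1]$, whose smallest singular value is not controlled by (A1).

## 4 Discussion

The i.i.d. block affects the bound only through the product $\rho\|P_Z\varepsilon\|$ in (1). This explains both the term $p^2/n$ and the role of the square of the dimension in (2). We do not claim that the term is sharp, and it would be interesting to remove it under (4) alone. The asymptotic normality of the two-stage estimator in [8] is a separate result, which we have not revisited.

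## References

[1] Y. Abbasi-Yadkori, D. Pál and C. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.

[2] A. Buja, T. Hastie and R. Tibshirani. Linear smoothers and additive models. *Annals of Statistics*, 17:453–510, 1989.

[3] F. Chen, J. Qian, A. Rakhlin and N. Zhivotovskiy. Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628, 2026.

[4] V. H. de la Peña, M. J. Klass and T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Annals of Probability*, 32:1902–1933, 2004.

[5] R. Frisch and F. V. Waugh. Partial time regressions as compared with individual trends. *Econometrica*, 1:387–401, 1933.

[6] K. Khamaru, Y. Deshpande, T. Lattimore, L. Mackey and M. J. Wainwright. Near-optimal inference in adaptive linear regression. arXiv:2107.02266, 2021.

[7] T. L. Lai and C. Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Annals of Statistics*, 10:154–166, 1982.

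[8] L. Lin, M. Ying, S. Ghosh, K. Khamaru and C.-H. Zhang. Statistical limits of adaptive linear models: low-dimensional estimation and inference. *NeurIPS*, 2023. arXiv:2310.00532.

[9] T. Sarkar and A. Rakhlin. Near optimal finite time identification of arbitrary linear dynamical systems. *ICML*, 2019.

[10] M. Simchowitz and D. J. Foster. Naive exploration is optimal for online LQR. *ICML*, 2020. arXiv:2001.09576.

[11] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[12] M. Wahl. A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088, 2014.

[13] M. J. Wainwright. *High-Dimensional Statistics: A Non-Asymptotic Viewpoint*. Cambridge University Press, 2019.

## Appendix A. Proofs

### A.1 Auxiliary lemmas

The two lemmas below are proved in Section A.4.

**Lemma A.1.** *If $(u,h)$ minimizes $\|\varepsilon-Au-Zh\|$ and $\rho=\|P_AP_Z\|$, then (1) holds.*

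**Lemma A.2** ([1, 4]). *Let $B$ be a random matrix with rows $b_1^\top,\dots,b_n^\top$, and let $\xi\in\mathbb R^n$ satisfy*

$$\mathbb E[e^{t\xi_i}\mid b_1,\dots,b_i,\xi_1,\dots,\xi_{i-1}]\le e^{t^2\tau^2/2}\qquad\text{for all }t\text{ and }i.$$

*For $\eta\in(0,1)$, outside an event of probability at most $\eta$,*

$$B^\top B\succeq I\quad\Longrightarrow\quad\|P_B\xi\|^2\le4\tau^2\log\frac{\det(2B^\top B)}{\eta}.$$

We also use two textbook facts, for $p\ge1$.

- **Nets** [11, Corollary 4.2.13 and Lemma 4.4.1]. There is a set $\mathcal N$ of at most $5^p$ unit vectors in $\mathbb R^p$ such that $\|M\|\le2\max_{w\in\mathcal N}\|Mw\|$ for every matrix $M$ with $p$ columns.
- **Sample covariance** [13, Theorem 6.5]. Let the $z_i$ be i.i.d. with mean zero and satisfy (A2). With probability at least $1-\eta$, we have $\|Z^\top Z/n-\Sigma\|\le c\nu^2(\sqrt r+r)$, where $r=(p+\log(1/\eta))/n$ and $c$ is universal.

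### A.2 Proof of Theorem 3.1

Put $L=\log\{\det(2A^\top A)/\delta\}$. By (A1),

$$1\le\log(2/\delta)\le L\le Ck\log(n/\delta). \tag{5}$$

By (4), therefore, $(p+L)/n$ is as small as we wish once $C_0$ is large. We allow failure probability $\delta/4$ in each of four steps. If $p=0$, then (7) alone is the theorem.

The covariance bound, (A3) and (4) give

$$\tfrac12n\sigma_{\min}I\preceq Z^\top Z\preceq2n\sigma_{\max}I. \tag{6}$$

By (A4) and the tower property, Lemma A.2 applies to $\xi=\varepsilon$, both with $B=A$ and with $B=(n\sigma_{\min}/2)^{-1/2}Z$. For the second choice, (6) gives $I\preceq B^\top B\preceq(4\sigma_{\max}/\sigma_{\min})I$. Hence

$$\|P_A\varepsilon\|^2\le CL, \tag{7}$$

$$\|P_Z\varepsilon\|^2\le C(p+L). \tag{8}$$

Since $z_i$ has mean zero and is independent of $(a_i,\mathcal F_{i-1})$, the lemma also applies to $B=A$ and $\xi=Zw$, with $\tau=\nu$, for each $w\in\mathcal N$. Taking $\eta=5^{-p}\delta/4$ and a union bound gives

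$$\|P_AZ\|^2\le4\max_{w\in\mathcal N}\|P_AZw\|^2\le C(p+L). \tag{9}$$

Now suppose that (6)–(9) all hold. Then

$$\rho^2=\|P_AZ(Z^\top Z)^{-1/2}\|^2\le\frac{C(p+L)}{n}\le\frac12.$$

So the column spaces of the full-rank matrices $A$ and $Z$ meet only in $0$, and $\hat\theta$ is unique. The error $(u,h)=\hat\theta-\theta^*$ minimizes $\|\varepsilon-Au-Zh\|$. Lemma A.1 gives

$$\|Au\|^2\le8\|P_A\varepsilon\|^2+8\rho^2\|P_Z\varepsilon\|^2\le C\Big\{L+\frac{(p+L)^2}{n}\Big\}\le C\Big\{L+\frac{p^2}{n}\Big\},$$

where the last step uses $L\le n$. The final assertion of the theorem follows from (5). $\square$

### A.3 Proof of Theorem 3.2

Let $\kappa=2+\sqrt U$, $B=\kappa[\mathbf 1,A]$ and $Z_0=Z-\mathbf 1\mu^\top$. Then

$$y=B\beta^*+Z_0\theta^*_{\rm nad}+\varepsilon,\qquad\beta^*=\kappa^{-1}(\mu^\top\theta^*_{\rm nad},\ \theta^*_{\rm ad}).$$

This model is $(k+1,d+1)$-adaptive, has mean-zero non-adaptive covariates, and satisfies (A2)–(A4).

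To check (A1), let $f=\alpha\mathbf 1+Au$ for arbitrary $\alpha$ and $u$. Then

$$\|u\|\le\|\widetilde Au\|=\|\widetilde f\|\le\|f\|,\qquad|\alpha|=\frac{\|f-Au\|}{\sqrt n}\le(1+\sqrt U)\|f\|.$$

Thus $\|(\alpha,u)\|\le\kappa\|f\|$, which says that $B^\top B\succeq I$. Also $\|B\|^2\le n\kappa^2(1+U)$. After enlarging $C_0$, Theorem 3.1 therefore applies to the OLS estimator $\hat\beta$ of $\beta^*$ in this model.

Minimizing over the intercept first turns its least squares criterion into the centered one, because $\widetilde Z_0=\widetilde Z$. Hence $\tilde\theta$ is unique, and $\tilde\theta_{\rm ad}$ consists of the last $k$ coordinates of $\kappa\hat\beta$. It follows that

$$\|\widetilde A(\tilde\theta_{\rm ad}-\theta^*_{\rm ad})\|^2=\|(I-P_{\mathbf 1})B(\hat\beta-\beta^*)\|^2\le C\Big\{\log\frac{\det(2B^\top B)}{\delta}+\frac{p^2}{n}\Big\}.$$

Subtracting multiples of the first column of $B$ from the others shows that

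$$\det(2B^\top B)=2\kappa^{2k+2}\,n\det(2\widetilde A^\top\widetilde A).$$

The factor $2\kappa^{2k+2}$ only changes $C$, since $\det(2\widetilde A^\top\widetilde A)\ge2^k$. The final assertion follows from $I\preceq\widetilde A^\top\widetilde A\preceq A^\top A\preceq nUI$. $\square$

### A.4 Proofs of the lemmas

**Proof of Lemma A.1.** The residual $\varepsilon-Au-Zh$ is annihilated by $P_A$ and by $P_Z$. Since $\|P_ZP_A\|=\|P_AP_Z\|=\rho$, this gives

$$\|Au\|\le\|P_A\varepsilon\|+\rho\|Zh\|,\qquad\|Zh\|\le\|P_Z\varepsilon\|+\rho\|Au\|.$$

Substitute the second inequality into the first. $\square$

**Proof of Lemma A.2.** Rescale so that $\tau=1$, and put $G=B^\top B$ and $s=B^\top\xi$. For fixed $g$, successive conditioning gives $\mathbb E\exp(g^\top s-g^\top Gg/2)\le1$. Averaging over $g\sim N(0,I)$ yields

$$\mathbb E\Big[\det(I+G)^{-1/2}\exp\Big(\tfrac12s^\top(I+G)^{-1}s\Big)\Big]\le1.$$

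By Markov's inequality, $s^\top(I+G)^{-1}s\le\log\{\det(I+G)/\eta^2\}$ with probability at least $1-\eta$. If $G\succeq I$, then $I+G\preceq2G$. The left side is then at least $\frac12\|P_B\xi\|^2$, and the right side is at most $2\log\{\det(2G)/\eta\}$. $\square$

### A.5 Proof of Proposition 3.4

In both parts, take $\theta^*=0$ and let the $z_i$ be i.i.d. standard normal scalars, independent of the noise. Applying $I-P_Z$ to $Au+Zh=P_X\varepsilon$ shows that the scaled error of OLS is $\|(P_X-P_Z)\varepsilon\|^2$. In the same way, the scaled error of any centered least squares solution is

$$\|(P_{[\mathbf 1,X]}-P_{[\mathbf 1,Z]})\varepsilon\|^2=\|P_{[\mathbf 1,X]}\varepsilon\|^2-\|P_{[\mathbf 1,Z]}\varepsilon\|^2. \tag{10}$$

**Part (a).** Let $A$ be deterministic, with orthonormal columns orthogonal to $\mathbf 1$, and let the noise be standard normal. Both differences of projections are projections independent of $\varepsilon$, and both have rank $k$ almost surely.

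**Part (b).** Let the $\varepsilon_i$ be independent uniform signs, and set

$$m_i=\sum_{j<i}3^{-j}\varepsilon_j,\qquad a_i=5\,\big(3^{i-n},\ 1-3^{i-n}m_i\big).$$

Then $a_i$ is determined by the past and $|m_i|\le1/2$, so $\|a_i\|^2\le82$. Rows $1$ and $n$ of $A/5$ form a $2\times2$ matrix with absolute determinant at least $1/2$ and Frobenius norm at most $5/2$. Its smallest singular value is thus at least $1/5$, and (A1) holds with $U=82$.

For $w=(m_{n+1},1)/5$ we have

$$a_i^\top w=1+3^{-n}(\varepsilon_i+r_i),\qquad r_i=\sum_{j=i+1}^n3^{i-j}\varepsilon_j,\qquad|r_i|\le\tfrac12.$$

So $\varepsilon+r$ lies in the column space of $[\mathbf 1,A]$, and $\|P_{[\mathbf 1,X]}\varepsilon\|^2\ge n-\|r\|^2\ge3n/4$. By independence, $\mathbb E\|P_{[\mathbf 1,Z]}\varepsilon\|^2=2$. Markov's inequality shows that the last term of (10) exceeds $n/4$ with probability at most $8/n$. Outside this event, the scaled error is at least $n/2$. $\square$
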